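\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newenvironment{Proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\EE{\mathbb{E}}
\def\DD{\mathbb{D}}
\def\Bc{\mathcal{B}}
\def\Ec{\mathcal{E}}
\def\Lc{\mathcal{L}}
\def\Mc{\mathcal{M}}
\def\Oc{\mathcal{O}}
\def\Sc{\mathcal{S}}
\def\Vc{\mathcal{V}}
\def\d{\partial}
\def\e{\epsilon}
\def\St{\mathrm{St}}
\def\EL{\mathrm{EL}}
\def\GL{\mathrm{GL}}
\def\Ind{\mathrm{Ind}}
\def\st{\mathrm{st}}

\begin{document}

\title{On the Number of Disks Needed to Compare the Skeletal Filtrations of Homotopy Equivalent CW-Complexes}
\author{Claude}
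\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
J. Faria Martins proved that homotopy equivalent CW-complexes become filtered homotopy equivalent after wedging with disks. We study how many disks are needed. If both complexes have $c_j$ cells in each dimension $j$, his theorem uses $c_1+\dots+c_n$ disks $D^{n+1}$. We show that $\max_{j\le n}(c_{j-1}+c_j)$ are enough, and we give a bound for arbitrary cell numbers. For complexes with a common 2-skeleton we determine the optimal bound for all cell numbers in higher dimensions. In particular, if $n\ge4$ and there are $c$ cells in each dimension up to $n$, with $c$ larger than an absolute constant, the optimal number is exactly $2c$. The examples yield stably free modules over integral group rings which have any prescribed positive rank and need any prescribed number of free summands to become free.
\end{abstract}

2020 Mathematics Subject Classification: 55P10, 55P15, 19A13, 20C07.

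\tableofcontents

\section*{Introduction}

J.H.C. Whitehead showed that two finite $n$-dimensional complexes with the same $(n-1)$-type become homotopy equivalent after wedging with $n$-spheres; see \cite{Wh}. In \cite{FM}, J. Faria Martins proved a version for the whole skeletal filtration. Let $M$ and $N$ be homotopy equivalent CW-complexes with a single 0-cell, having $c_j$ and $c'_j$ cells of dimension $j$. Wedge to $M$, for each $n\ge1$,
\begin{equation}\label{old}
c'_n+c_{n-1}+c'_{n-2}+c_{n-3}+\cdots
\end{equation}
disks $D^{n+1}$, each with one $n$-cell and one $(n+1)$-cell, and treat $N$ symmetrically. His main theorem says that the resulting complexes are filtered homotopy equivalent. The sum (\ref{old}), which ends in dimension one, is the one given by iterating Schanuel's lemma (compare \cite{Ma}). We know of no better general bound in the literature.

Little is known about how many of these disks are necessary. For $n=1$ this is a question on Nielsen equivalence, and I. Kapovich and R. Weidmann \cite{KW} found generating $c$-tuples of a group which need all $c$ stabilisations. In higher dimensions, J. Nicholson \cite{Ni} constructed non-free stably free $\Z G$-modules of every positive rank, and listed the behaviour under repeated stabilisation among his open problems. T. Hofmann and J. Nicholson \cite{HN} then found $n$-complexes, for $n\equiv3$ mod 4, for which one sphere is not enough.

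In this article we first prove that the dimensions do not interact. Each homotopy equivalence $f\colon M\to N$ has a least number $s_n(f)$ of disks $D^{n+1}$, and all these least numbers can be used simultaneously (Theorem \ref{Indep}). We then bound $s_n(f)$ by an explicit number $w$ (Theorem \ref{Main}). This number never exceeds (\ref{old}), and it is strictly smaller if $n\ge3$ and the cell numbers are positive. When $c_j=c'_j$ for all $j$, the sum (\ref{old}) is replaced by
\begin{equation}\label{new}
\max_{1\le j\le n}\,(c_{j-1}+c_j),\qquad\text{with $c_0$ read as $0$.}
\end{equation}
For example, with $c$ cells in each dimension, $2c$ disks replace $nc$.

The larger part of the article shows that this is optimal. For complexes with a common 2-skeleton we obtain the exact bound for all cell numbers in dimensions $3,\dots,n$ (Theorem \ref{Sharp} and Remark \ref{allLists}). The common 2-skeleton of our examples needs only a bounded number of cells. Hence (\ref{new}) is also optimal in the original setting of \cite{FM}, provided that the cell numbers are positive, $c_1$ and $c_2$ exceed an absolute constant, and the maximum is attained at some $j\ge4$ (Corollary \ref{absolute}). We do not determine the exact contribution of the cells of dimensions one and two.

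The obstruction is computed over a universal ring, using G. Bergman's coproduct theorem \cite{Be1,Be2}, which is also the tool of \cite{Ni}. The difficulty is to bring it back to an integral group ring. We lift it first to the rational group algebra of a Steinberg group. We then remove denominators using a ring which is a domain, but is a large matrix ring at every prime. Two older observations lie behind this last step: large multiples of a non-zero stably free module tend to be free \cite{La}, and non-cancellation can arise from a non-split division algebra \cite{OS}.

At the end of the article we give the consequences for fundamental crossed complexes, for stably free modules, and for wedges with spheres.

\section{Preliminaries}

Our CW-complexes have a single 0-cell and finitely many cells in each dimension. Maps and homotopies preserve base points. Modules are right modules, projective modules are finitely generated, and $P^d$ is the sum of $d$ copies of $P$. We put $x^+=\max(x,0)$, $x^-=\max(-x,0)$ and $[r,n]=\{r,\dots,n\}$. Only \ref{skel} is needed for section 2.

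\subsection{Skeletal Filtrations}\label{skel}

The following is a case of \cite[Corollary 1.9]{FM}.

\begin{Theorem}\label{levelwise}
A cellular map $M\to N$ which restricts to a homotopy equivalence $M^n\to N^n$ for every $n$ is a filtered homotopy equivalence.
\end{Theorem}

Let $C(M)$ be the cellular chain complex of the universal cover of $M$. For $n\ge2$ we have $C_{n+1}(M)=\pi_{n+1}(M^{n+1},M^n)$.

\begin{Remark}\label{modify}
Let $n\ge2$, let $g\colon X^n\to N^n$ be cellular, and choose $\kappa(e)\in C_{n+1}(N)$ for each $n$-cell $e$ of $X$. Alter $g$ on $e$ by the boundary of $\kappa(e)$ in $\pi_n(N^n)$. The new map agrees with $g$ on $X^{n-1}$, it is homotopic to $g$ in $N$, and on $n$-chains it is $g_*+\d\kappa$.
\end{Remark}

\subsection{Projective Modules}

\subsubsection{Sums of Many Copies}

Let $A$ be a ring, and let $\EL_c(A)\subset\GL_c(A)$ be generated by the elementary matrices. The first lemma uses a standard argument; compare \cite{La}.

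\begin{Lemma}\label{multiples}
Let $P$ and $P'$ be projective modules with the same class in $K_0(A)$, each having $A$ as a summand. Then $P^d\cong P'^{\,d}$ for all large $d$.
\end{Lemma}
\begin{Proof}
Say $P\oplus A^t\cong P'\oplus A^t$. If $d>t$, any $d-1$ of the summands contain $A^t$, so the copies of $P$ can be replaced by $P'$ one at a time.
\end{Proof}

\begin{Lemma}\label{short}
Let $I$ be a set of $b$ coordinates among $c>b$. Then $\EL_c(A)\GL_I(A)$ is a group, and it contains every invertible matrix which differs from the identity only in a principal block of size at most $b$.
\end{Lemma}
\begin{Proof}
Choose $i\notin I$. The elementary matrices in row $i$ and column $i$ generate $\EL_c(A)$, so $\GL_I(A)$ normalises $\EL_c(A)$. Any block of size at most $b$ is moved into $I$ by a signed permutation matrix in $\EL_c(\Z)$.
\end{Proof}

\subsubsection{The Ring of a Graph}

Let $\Vc(R)$ be the monoid of isomorphism classes of projective $R$-modules. For the next result see \cite[section 2]{Be1}.

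\begin{Theorem}\label{Bergman}{\bf (G. Bergman)}
Let $R_0$ be a finite product of matrix rings over division rings, contained in the rings $R_1$ and $R_2$. Then $R_1$ and $R_2$ embed in their coproduct over $R_0$, and the monoid $\Vc$ of this coproduct is the pushout of $\Vc(R_1)\leftarrow\Vc(R_0)\to\Vc(R_2)$.
\end{Theorem}

Let $\Gamma$ be a finite graph without loops. We allow multiple edges, and also half-edges, which have only one end. Suppose that the set $\Gamma(u)$ of edges and half-edges at each vertex $u$ has at least two elements. Let $R_\Gamma$ be the ring generated by a complete system of orthogonal idempotents $\e_{u,e}$, $e\in\Gamma(u)$, for each vertex $u$, and by a unit $t_e$ with $t_e\e_{u,e}t_e^{-1}=\e_{u',e}$ for each edge $e=uu'$. Let $\Mc_\Gamma$ be the commutative monoid with generators $J$ and $[e]$ and relations
\begin{align}
J&=\sum_{e\in\Gamma(u)}[e]&&\text{for each vertex $u$,}\label{rel1}\\
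\sum_{e'\in\Gamma(u)\setminus e}[e']&=\sum_{e'\in\Gamma(u')\setminus e}[e']&&\text{for each edge $e=uu'$.}\label{rel2}
\end{align}
Similar monoids are studied in \cite{AG}.

\begin{Lemma}\label{graphring}
For any division ring $\EE$ there are a ring $\Sc\supset\EE$, a homomorphism $R_\Gamma\to\Sc$ whose image commutes with $\EE$, and an isomorphism $\Vc(\Sc)\cong\Mc_\Gamma$ sending $\Sc$ to $J$ and $\e_{u,e}\Sc$ to $[e]$.
\end{Lemma}
\begin{Proof}
We follow \cite{Be2}. Begin with the coproduct over $\EE$ of the rings $\EE^{\Gamma(u)}$. Its monoid has generators $J$ and $[u,e]$, with relations $J=\sum_e[u,e]$.

Suppose that $\e,\e'$ are non-zero idempotents commuting with $\EE$ in a ring $\Sc\supset\EE$. Form the coproduct of $M_3(\Sc)$ and $M_2(\EE)\times\EE$ over $\EE^3$, where the three idempotents of $\EE^3$ go to $\mathrm{diag}(\e,0,0)$, $\mathrm{diag}(0,\e',0)$ and the complement of their sum. It has the form $M_3(\Sc')$. The ring $\Sc'$ contains elements commuting with $\EE$ which make $\e$ and $\e'$ equivalent. By Theorem \ref{Bergman}, $\Vc(\Sc')$ is $\Vc(\Sc)$ with the single extra relation $[\e\Sc]=[\e'\Sc]$.

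For each edge $e=uu'$, do this to $\e_{u,e},\e_{u',e}$ and to $1-\e_{u,e},1-\e_{u',e}$. The two equivalences add up to a unit $t_e$.
\end{Proof}

\subsection{Steinberg Groups}\label{Steinberg}

The Steinberg group $\St_4(R)$ has generators $x_{ij}(a)$, for $i\ne j$ in $[1,4]$ and $a\in R$. The relations say that $x_{ij}$ is additive, that $[x_{ij}(a),x_{jl}(b)]=x_{il}(ab)$ for $i\ne l$, and that $x_{ij}(a)$ commutes with $x_{kl}(b)$ if $j\ne k$ and $i\ne l$. It maps onto $\EL_4(R)$. We use two facts from \cite{Mi} (the proof of Theorem 5.1, and section 9).
\begin{enumerate}
\item A word in the $x_{12}(a)$ and $x_{21}(a)$ which maps to the identity matrix is central.
\item The elements $x_{ij}(t)x_{ji}(-t^{-1})x_{ij}(t)$, for units $t$, generate a group which maps to monomial matrices. Conjugation by this group permutes the $x_{ij}(a)$ exactly as its image permutes the elementary matrices.
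\end{enumerate}
The next lemma is in the spirit of the bounded presentations of \cite{GKKL}.

\begin{Lemma}\label{bounded}
There is a constant $K'$ such that, if $b\ge2$ and the ring $R$ has a presentation with at most $b^2$ generators and $b^2$ relations, then $\St_4(M_b(R))$ has a presentation with at most $K'$ generators and $K'$ relators.
\end{Lemma}
\begin{Proof}
The ring $M_b(\Z)$ has a presentation with two generators and three relations \cite[Theorem 1]{Kas}. Adjoining a third generator gives the matrix ring over the free ring on its $b^2$ entries. One matrix relation kills the unused entries, and one more imposes all the relations of $R$. Thus $M_b(R)$ is the quotient of the free ring $F$ on three generators by five relations $\rho_i$. By the Steinberg relations, $\St_4(M_b(R))$ is the quotient of $\St_4(F)$ by the five relators $x_{12}(\rho_i)$. Finally, the fixed group $\St_4(F)$ is finitely presented, by \cite[Theorem 3]{KM}.
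\end{Proof}

\section{An Upper Bound for the Number of Disks}

Let $f\colon M\to N$ be a cellular homotopy equivalence, and let $c_j$ and $c'_j$ count the $j$-cells of $M$ and $N$. For a sequence $a=(a_n)_{n\ge1}$ of non-negative integers, put
\[M[a]=M\vee\bigvee_{n\ge1}(D^{n+1})^{\vee a_n},\qquad
\delta_n=\sum_{j=1}^n(-1)^{n-j}(c_j-c'_j).\]

\subsection{One Dimension at a Time}

\begin{Definition}
An integer $a\ge\delta_n^-$ is sufficient in dimension $n$ if there is a homotopy equivalence
\[g\colon M^n\vee(S^n)^{\vee a}\to N^n\vee(S^n)^{\vee(a+\delta_n)}\]
with $\iota_Ng\simeq f\iota_M$. Here $\iota_M$ and $\iota_N$ include the skeleta in $M$ and $N$ and collapse the spheres. The least sufficient integer is denoted by $s_n(f)$.
\end{Definition}
Sufficient integers exist by Theorem \ref{Main} below. If $a$ is sufficient, then so is $a+1$.

\begin{Theorem}\label{Indep}
The map $M[a]\to M\xrightarrow{f}N\to N[b]$ is homotopic to a filtered homotopy equivalence if and only if $a_n\ge s_n(f)$ and $b_n=a_n+\delta_n$ for all $n$.
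\end{Theorem}
\begin{Proof}
The $n$-skeleton of $M[a]$ is $M^n\vee(S^n)^{\vee a_n}$ wedged with disks. Comparing Euler characteristics, the conditions are therefore necessary. For the converse, rename $M[a]$ and $N[b]$ as $M$ and $N$. We are given homotopy equivalences $g_n\colon M^n\to N^n$ and homotopies $G_n\colon g_n\simeq f|M^n$ in $N$.

Suppose that we have a cellular map $F_{n-1}\colon M^{n-1}\to N^{n-1}$ and a homotopy $H_{n-1}\colon F_{n-1}\simeq f|M^{n-1}$. Following $G_n$ by the reverse of $H_{n-1}$ gives a homotopy from $g_n|M^{n-1}$ to $F_{n-1}$. Since $(N,N^n)$ is $n$-connected, it can be deformed into $N^n$ with its ends fixed. Extend the result to a homotopy in $N^n$ from $g_n$ to a map $F_n$. Then $F_n$ is a homotopy equivalence extending $F_{n-1}$.

The reverse of this last homotopy, followed by $G_n$, joins $F_n$ to $f|M^n$. Its restriction to $M^{n-1}$ is homotopic to $H_{n-1}$ with fixed ends. By homotopy extension, it can be deformed to a homotopy $H_n$ extending $H_{n-1}$. The union of the $F_n$ is therefore homotopic to $f$, and Theorem \ref{levelwise} applies to it.
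\end{Proof}

\subsection{The General Bound}

A \emph{list} is a sequence of pairs $(c_j,c'_j)_{j\in[r,n]}$ of non-negative integers. Its numbers $\delta_j$ are defined as above, with the sum starting at $r$, so that $\delta_{r-1}=0$. Put
\[(p_j,q_j)=\begin{cases}(c'_j,c_j)&\text{if $n-j$ is even,}\\(c_j,c'_j)&\text{if $n-j$ is odd.}\end{cases}\]
For $I\subset[r,n]$, write $p(I)=\sum_{j\in I}p_j$ and $q(I)=\sum_{j\in I}q_j$, and let
\[\overline I=\{j\in[r,n]:j\in I\text{ or }j-1\in I\},\quad
I^\circ=\{j\in I:j=r\text{ or }j-1\in I\}.\]
Define
\begin{equation}\label{w}
w=w_{r,n}=\min\ \max_{t\ge1}\ \bigl(p(\overline{I_t})-q(I_{t-1}^\circ)\bigr).
\end{equation}
The minimum is over the chains $\emptyset=I_0\subset I_1\subset\dots\subset I_{n-r+1}=[r,n]$ which add one element at a time. Our main theorem is the following.

\begin{Theorem}\label{Main}
Let $1\le r\le n$, and suppose that $f$ restricts to a homotopy equivalence $M^{r-1}\to N^{r-1}$, which is no condition if $r=1$. Then $s_n(f)\le w_{r,n}$. In particular, $f$ always extends, up to homotopy, to a filtered homotopy equivalence $M[a]\to N[b]$ with $a_n=w_{1,n}$ and $b_n=w_{1,n}+\delta_n$.
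\end{Theorem}

The number (\ref{old}) is $p([1,n])$, which is at least $w_{1,n}$. If $n\ge3$ and the cell numbers are positive, the chain $I_t=[1,t]$ shows that the inequality is strict.

\begin{Corollary}\label{equal}
If $c_j=c'_j$ for all $j\in[r,n]$, then $w_{r,n}=\max_{r\le j\le n}(c_{j-1}+c_j)$, with $c_{r-1}$ read as $0$.
\end{Corollary}
\begin{Proof}
In any chain, the step which adds $j<n$ contributes at least $c_j+c_{j+1}$, and the step which adds $n$ contributes at least $c_n$. Equality holds throughout when the elements are added in increasing order.
\end{Proof}

\subsubsection{Exchanging Skeleta}

Let $\Lambda=\Z\pi_1(N)$. We work in the homotopy category of bounded below complexes of projective $\Lambda$-modules, with complexes mapping to $T=C(N)$. We write $P[j]$ for a module $P$ placed in degree $j$ and mapped to $T$ by zero.

A \emph{$j$-skeleton} is a finite complex $Z$ in degrees $\le j$, with a map $Z\to T$ whose cone has no homology in degrees $\le j$. These are the weight truncations of \cite{Bo}. The cone is equivalent to a complex in degrees $>j$. Hence a map to $T$ from a complex in degrees $\le j$ lifts to $Z$, and the lift is unique up to homotopy if that complex lies in degrees $<j$.

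In particular, a $(j-1)$-skeleton $Z^-$ has a unique map to $Z$ over $T$. Its cone lies in degrees $\le j$ and has no homology below $j$. It is therefore equivalent to a projective module $P(Z,Z^-)$ placed in degree $j$.

\begin{Lemma}\label{exchange}
Let $Z^-$ be a $(j-1)$-skeleton, let $Z_1,Z_2$ be $j$-skeleta, and let $Z^+$ be a $(j+1)$-skeleton. Put $P_i=P(Z_i,Z^-)$. Then:
\begin{enumerate}
\item $P(Z^+,Z_1)\oplus P_2\cong P(Z^+,Z_2)\oplus P_1$.
\item $Z_1\oplus P_2[j]\simeq Z_2\oplus P_1[j]$ over $T$.
\end{enumerate}
\end{Lemma}
\begin{Proof}
The unique map $Z^-\to Z^+$ factors through each $Z_i$. So its cone is equivalent to a two-term complex $P(Z^+,Z_i)\to P_i$, for $i=1$ and for $i=2$. The cone of an equivalence between these two complexes is a split short exact sequence, which proves 1.

Let $W$ be the homotopy pushout of $Z_1\leftarrow Z^-\to Z_2$, and extend the given maps to a map $W\to T$. It is obtained from $Z_1$ by attaching $P_2$ along $P_2[j-1]\to Z^-\to Z_1$. The map $Z_2\to T$ lifts to $Z_1$, so by uniqueness $Z^-\to Z_1$ factors through $Z_2$. The attaching map is thus null, and $W\simeq Z_1\oplus P_2[j]$. The map from the second summand to $T$ lifts to $Z_1$. Subtracting this lift changes the splitting so that this map becomes zero. By symmetry, 2 follows.
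\end{Proof}

\begin{Proof}{\bf (Theorem \ref{Main})}
For $n=1$, the loops of $M^1$ and those of $N^1$ give two generating tuples $x,y$ of $\pi_1(N)$. Nielsen moves take $(x,1,\dots,1)$ to $(x,y)$ and then to $(1,\dots,1,y)$. Thus $c'_1=w_{1,1}$ is sufficient.

Let $n\ge2$. The truncations $X_j=C(M)_{\le j}$ and $Y_j=C(N)_{\le j}$ are $j$-skeleta, and $X_{r-1}\simeq Y_{r-1}$ over $T$. The modules $P(X_j,X_{j-1})$ and $P(Y_j,Y_{j-1})$ are free of ranks $c_j$ and $c'_j$.

For $I\subset[r,n]$ and $j\in[r,n]$ define $P_j(I)=P(Z_j,Z_{j-1})$ as follows. If $n-j$ is even, take $Z_i=X_i$ for $i\in I$ and $Z_i=Y_i$ for $i\notin I$. If $n-j$ is odd, make the opposite choice. Then $P_j(I)$ is free of rank $p_j$ if $j\notin\overline I$, and free of rank $q_j$ if $j\in I^\circ$. Let $Z(I)$ be $Y_n$ if $n\in I$, and $X_n$ otherwise.

Take a chain attaining the minimum $w$. We claim that for each $I=I_t$ we have, over $T$,
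\[X_n\oplus\Lambda^w[n]\simeq Z(I)\oplus\Bigl(\Lambda^{w-p(\overline I)+q(I^\circ)}\oplus\bigoplus_{j\in\overline I\setminus I^\circ}P_j(I)\Bigr)[n].\]
This is clear for $t=0$. Suppose that it holds for $I_{t-1}$, and let $I_t=I_{t-1}\cup\{i\}$. By (\ref{w}), the free summand is large enough to supply the free modules $P_j(I_{t-1})$ for $j\in\overline{I_t}\setminus\overline{I_{t-1}}$. If $i<n$, then $P_i$ and $P_{i+1}$ are now both present, and they involve opposite $i$-skeleta. Part 1 of Lemma \ref{exchange} interchanges these. If $i=n$, part 2 does the same for $X_n$ and $P_n$. Finally, return to the free summand the modules $P_j(I_t)$ with $j\in I_t^\circ\setminus I_{t-1}^\circ$. This proves the claim. For $I=[r,n]$ it reads
\[X_n\oplus\Lambda^w[n]\simeq Y_n\oplus\Lambda^{w+\delta_n}[n].\]

It remains to realise this equivalence $\phi$. Wedge $w$ disks $D^{n+1}$ to $M$ and $w+\delta_n$ to $N$, keeping the names. Then $\phi\colon C(M)_{\le n}\to C(N)_{\le n}$, and $\phi-f_*=\d\kappa+\kappa\d$ as maps into $C(N)$. The components of $\kappa$ below degree $n$ give a homotopy, inside $C(N)_{\le n}$, from $\phi$ to the map which is $f_*$ below degree $n$ and $f_*+\d\kappa$ in degree $n$. By Remark \ref{modify}, this map is induced by some $g\colon M^n\to N^n$ which is homotopic to $f|M^n$ in $N$. It is an isomorphism on $\pi_1$ and on the homology of the universal covers, hence a homotopy equivalence. The last assertion of the theorem follows from Theorem \ref{Indep}.
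\end{Proof}

\subsubsection{Reducible Lists}\label{reducible}

The stably free modules $P(Y_j,X_{j-1})$ and $P(X_j,Y_{j-1})$ have ranks $c_j-\delta_j$ and $c'_j+\delta_j$. So any list which actually occurs satisfies
\[h_j:=\min(c_j,\ c'_j,\ c_j-\delta_j,\ c'_j+\delta_j)\ge0\quad\text{for all $j$}.\]
We consider only such lists. Since $c_j-c'_j=\delta_j+\delta_{j-1}$, we have
\begin{equation}\label{hj}
c_j=h_j+\delta_j^++\delta_{j-1}^+,\qquad c'_j=h_j+\delta_j^-+\delta_{j-1}^-.
\end{equation}

\begin{Definition}
A list is irreducible if $c_r+c'_r>0$, and $c_j-\delta_j$ and $c'_j+\delta_j$ are positive for $r<j\le n$.
\end{Definition}

For example, a list with $c_j=c'_j>0$ is irreducible. Every list has a \emph{reduction}. Take the largest $j>r$, if there is one, for which one of these two ranks vanishes. If $c_j=\delta_j$, replace the list by $(c_j,0),(c_{j+1},c'_{j+1}),\dots,(c_n,c'_n)$, and proceed symmetrically in the other case. Then delete the first entry if it is $(0,0)$. The result is irreducible or empty, and we put $w=0$ for the empty list.

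For $n\ge2$, Theorem \ref{Main} holds with the number $w$ of the reduction. Indeed, a stably free $\Lambda$-module of rank zero vanishes, since integral group rings are stably finite \cite{Kap}. So if $c_j=\delta_j$ then $P(Y_j,X_{j-1})=0$, and we may run the proof from degree $j$, with $X_{j-1}$ in place of $Y_{j-1}$. If the first entry is $(0,0)$, the two skeleta in that degree are equivalent over $T$, and we may start one degree higher.

\section{The Optimality of the Bound}

\subsection{The Statement}

Let $\Bc_n(M)$ be the image of $\d\colon C_{n+1}(M)\to C_n(M)$. Note that $\Bc_n(M[a])=\Bc_n(M)\oplus\Lambda^{a_n}$ for $n\ge2$.

\begin{Theorem}\label{Sharp}
There is an absolute constant $K$ with the following property. Let $2\le r\le n$, let $(c_j,c'_j)_{j\in[r,n]}$ be an irreducible list, and let $k_1,k_2\ge K$. Then there are finite complexes $M$ and $N$ such that:
\begin{enumerate}
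\item $M$ and $N$ are homotopy equivalent relative to a common 2-dimensional subcomplex $X$, which has $k_1$ 1-cells and $k_2$ 2-cells.
\item Outside $X$ they have no cells of dimension less than $r$, and they have respectively $c_j$ and $c'_j$ cells of dimension $j\in[r,n]$.
\item If $\Bc_n(M)\oplus\Lambda^a$ and $\Bc_n(N)\oplus\Lambda^{a+\delta_n}$ are isomorphic, even after twisting by an automorphism of the fundamental group, then $a\ge w_{r,n}$.
\end{enumerate}
In particular, if there is any filtered homotopy equivalence $M[a]\to N[b]$, in any homotopy class, then $a_n\ge w_{r,n}$.
\end{Theorem}

For $r\ge3$ we have $M^{r-1}=N^{r-1}=X$, so the bound of Theorem \ref{Main} is attained exactly.

\begin{Remark}\label{allLists}
The same holds for every list, with the number $w$ of its reduction. To see this, suppose that the list is cut at $j$. Take the examples for the reduction, or $M=N=X$ if it is empty. For each $i\in[r,j-1]$, wedge $h_i$ spheres $S^i$ to both, $\delta_i^+$ disks $D^{i+1}$ to $M$, and $\delta_i^-$ disks $D^{i+1}$ to $N$. By (\ref{hj}) this restores the cell numbers, and it does not change the modules $\Bc_n$. Together with \ref{reducible}, this gives the optimal bound for every list with $r\ge3$.
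\end{Remark}

\begin{Corollary}\label{absolute}
Let $n\ge4$, let $c_1,c_2\ge K$ and let $c_3,\dots,c_n\ge1$. There are homotopy equivalent finite complexes, both with $c_j$ cells in each dimension $j\le n$, which need at least $\max_{4\le j\le n}(c_{j-1}+c_j)$ disks $D^{n+1}$. If all the $c_j$ equal $c\ge K$, the optimal number of disks $D^{n+1}$ is exactly $2c$.
\end{Corollary}
\begin{Proof}
Apply Theorem \ref{Sharp} with $r=3$, $k_1=c_1$ and $k_2=c_2$, together with Theorem \ref{Main} and Corollary \ref{equal}.
\end{Proof}

The rest of this section proves Theorem \ref{Sharp}. Interchanging $M$ and $N$ replaces $w$ by $w+\delta_n$, as one sees by reversing the chains in (\ref{w}) and taking complements. So we may assume $\delta_n\ge0$. We also exclude the case $n=r$, $c'_r=0$, in which $w=0$ and wedges with disks will do. Fix $m>4n+2$ such that $m+1$ is prime.

\subsection{A Combinatorial Obstruction}

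\subsubsection{The Ladder and the Graph $\Gamma$}

Consider a ladder with vertices $j$ and $j'$ for $j\in[r,n]$, of \emph{sizes} $c_j$ and $c'_j$. We write $c_v$ for the size of a vertex $v$. An edge $\mathsf T_j$ joins $j$ to $j'$, an edge $\mathsf B_j$ joins $j$ to $j+1$, and an edge $\mathsf B'_j$ joins $j'$ to $(j+1)'$. Here $\mathsf B_n$ and $\mathsf B'_n$ are half-edges.

For $j\in[r,n]$, put $\gamma_j=2$ if $h_j>0$ and either $j=n$ or $h_{j+1}>0$. Put $\gamma_j=0$ otherwise, and $\gamma_{r-1}=0$. Give the edges the weights
\[\omega(\mathsf B_j)=m\delta_j^++\gamma_j,\quad\omega(\mathsf B'_j)=m\delta_j^-+\gamma_j,\quad\omega(\mathsf T_j)=mh_j-\gamma_j-\gamma_{j-1}.\]
Each weight is zero or at least 2. By (\ref{hj}), the weights at $v$ add up to $mc_v$. Let $\Lc$ consist of the vertices of positive size and the edges of positive weight, with $\mathsf B'_n$ omitted.

\begin{Lemma}\label{ladder}
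$\Lc$ is connected, and it contains $\mathsf B_n$ and every edge joining two vertices of positive size.
\end{Lemma}
\begin{Proof}
Suppose $h_j=0$. By irreducibility, exactly one of $c_j,c'_j$ vanishes. If it is $c'_j$, then $\delta_j>0$, and also $\delta_{j-1}>0$ if $j>r$. If it is $c_j$, these numbers are negative. So when $\gamma_j=0$ we have $\delta_j\ne0$. In that case one of $\mathsf B_j,\mathsf B'_j$ has positive weight, and for $j<n$ the other has an end of size zero. When $\gamma_j>0$ both have positive weight. Finally, $\mathsf T_j$ has positive weight exactly when both its ends have positive size. The lemma follows, since $\delta_n\ge0$.
\end{Proof}

For $\xi$ an edge of $\Lc$ put $\mu(\xi)=\omega(\xi)-1\ge1$. For $v$ a vertex put $\hat c_v=\sum_{\xi\ni v}\mu(\xi)$. Then $mc_v-4\le\hat c_v\le mc_v$. Let $\hat c=\sum_v\hat c_v$ and $\eta=1/\hat c$.

Choose $\kappa\ge2$ with $4(1-\eta)^{\eta\kappa}<1$. For every $k$ there is a $\kappa$-regular bipartite multigraph on two copies of $[1,2k]$ in which any two sets of density at least $\eta$, on opposite sides, are joined by an edge. Indeed, a union of $\kappa$ random perfect matchings fails with probability at most $\bigl(4(1-\eta)^{\eta\kappa}\bigr)^{2k}$.

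The even integer $k$ will be chosen large. Define $\Gamma$ as follows. Its vertices \emph{of type $v$} form the set $[1,\hat c_v]\times[1,2k]$. For each edge $vv'$ of $\Lc$, join the vertices of types $v$ and $v'$ according to the bipartite graph above, applied to their second coordinates. Add one half-edge at each vertex of type $n$. Then $\Gamma$ has $2k\hat c$ vertices, and their degrees lie between 2 and a bound independent of $k$. Let $\beta\in\Mc_\Gamma$ be the sum of the half-edges.

\subsubsection{The Lower Bound in $\Mc_\Gamma$}

A \emph{position} is a pair $(O,Z)$ of subsets of $[r,n]$ such that $O\supset\{j-1,j,j+1\}\cap[r,n]$ for all $j\in Z$. Its \emph{cost} is $p(O)-q(Z)$. A \emph{play} is a sequence of positions from $(\emptyset,\emptyset)$ to $([r,n],[r,n])$ in which each step adds at most one element in all. A step may also remove any number of elements. The first half of the following proof is the monotonicity argument of \cite{BS}.

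\begin{Lemma}\label{play}
Every play contains a position of cost at least $w$.
\end{Lemma}
\begin{Proof}
Suppose that some play has all costs at most $a$. Among such plays of the same length, choose $S_0,S_1,\dots$ with least total cost, and subject to that with the least total number of elements. Positions are closed under union and intersection, and
\[\mathrm{cost}(S\cup S')+\mathrm{cost}(S\cap S')=\mathrm{cost}(S)+\mathrm{cost}(S').\]
Consider a step from $S_{i-1}$ to $S_i$, other than the first or last. Replacing $S_i$ by $S_{i-1}\cup S_i$ gives a play, so this union costs at least as much as $S_i$. Hence $S_{i-1}\cap S_i$ costs at most as much as $S_{i-1}$. Replacing $S_{i-1}$ by this intersection also gives a play, so $S_{i-1}\subset S_i$ by minimality. Thus no element is ever removed.

Let $\tau_j$ be the first time at which $O\supset\{j,j+1\}\cap[r,n]$. Order $[r,n]$ by increasing $\tau_j$, breaking ties arbitrarily, to get a chain $(I_t)$. Let $I_t=I_{t-1}\cup\{j\}$, and consider the position at time $\tau_j$. We have $O\supset\overline{I_t}$. This step enlarges $O$, so each $i\in Z$ was in $Z$ earlier. Hence $\tau_i<\tau_j$, and $\tau_{i-1}<\tau_j$ if $i>r$. So $Z\subset I_{t-1}^\circ$, and $p(\overline{I_t})-q(I_{t-1}^\circ)\le a$. Therefore $w\le a$.
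\end{Proof}

\begin{Proposition}\label{monoid}
If $a\ge0$ and $\beta+2k(ma+1)J$ is a multiple of $J$ in $\Mc_\Gamma$, then $a\ge w$.
\end{Proposition}
\begin{Proof}
Relation (\ref{rel2}) follows from (\ref{rel1}) after adding $J$ to both sides. So $\beta+bJ$, where $b=2k(ma+1)+1$, can be rewritten as a multiple of $J$ using (\ref{rel1}) alone. At any stage, let $t_u\in\Z$ be the net number of times that $J$ has been expanded at $u$. The coefficients of $J$, of an edge $uu'$ and of a half-edge at $u$ are
\[b-\sum_ut_u,\qquad t_u+t_{u'},\qquad1+t_u,\]
and they are non-negative.

The ladder is bipartite. Call the class of the vertex $n$ \emph{negative}, and the other class \emph{positive}. At level $j$, the positive vertex has size $p_j$ and the negative one has size $q_j$. Give the vertices of $\Gamma$ the signs of their types, and put $z_u=\pm t_u$ according to the sign of $u$. Then $z_{u'}\le z_u$ on each edge with $u$ positive and $u'$ negative, and $z_u\le1$ on vertices of type $n$. At the start $z=0$. At the end all edge coefficients vanish, so $z=1$ everywhere, because $\Lc$ is connected.

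Spread $2k\mu(\xi)$ equally over the edges of $\Gamma$ of type $\xi$. This gives positive weights $\mu_e$ which add up to 1 at each vertex. Hence
\[\sum_ut_u=\sum_{e=uu'}\mu_e(z_u-z_{u'})-\sum_{\text{half-edges $e$ at $u$}}\mu_ez_u.\]
Replace each $z_u$ by $\min(1,z_u^+)$. This preserves the inequalities and does not increase the right-hand side. So we may assume $z_u\in\{0,1\}$ throughout, with $\sum\pm z_u\le b$, and with at most one $z_u$ changing at each step.

Call a positive type \emph{open} if the proportion of its vertices with $z_u=0$ is less than $\eta$. Call a negative type \emph{closed} if the proportion with $z_u=1$ is at least $\eta$. By the construction of $\Gamma$, every neighbour in $\Lc$ of a closed type is open. Let $O$ be the set of levels whose positive vertex is open or has size zero, and let $Z$ be the set of levels whose negative vertex is closed. By Lemma \ref{ladder}, $(O,Z)$ is a position. These positions form a play, once we add the positive vertices of size zero at the start and the negative ones at the end, which does not affect the costs. At each stage
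\[\frac b{2k}\ge\sum_{v\text{ open}}\hat c_v-\sum_{v\text{ closed}}\hat c_v-\eta\hat c\ge m\bigl(p(O)-q(Z)\bigr)-4n-1.\]
Thus $m(p(O)-q(Z))\le ma+4n+2+1/2k$. Since $m>4n+2$, all costs are at most $a$. Apply Lemma \ref{play}.
\end{Proof}

\subsection{Modules over a Rational Group Algebra}

\subsubsection{Representations of Alternating Groups}

Let $Q$ be the double cover of the alternating group on $k+1$ letters. For large $k$ it is the universal central extension of that group. Let $V$ be the standard $k$-dimensional rational representation, and let $1$ be the trivial one. For large $k$, every other irreducible complex representation of $Q$ has dimension at least $k^2/5$. See \cite{Ra} for the representations of the alternating group, and \cite{Wag} for the faithful ones.

Let $\Ind$ denote induction from the diagonal subgroup $Q$ to $Q^s$. Let $V_i$ be induced from $V\boxtimes1$ along the map $Q\times Q\to Q^s$ which puts the first factor in coordinate $i$ and the second in all the other coordinates.

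\begin{Lemma}\label{reps}
Fix $s_0$ and $L_0$, let $k$ be large, and let $L=L_0k$. There is a rational representation $U$ of $Q$, containing neither $1$ nor $V$, such that $U^L$ is a summand of $\Q Q$ and, for $2\le s\le s_0$,
\[\Ind(V\oplus U)\cong V_1\oplus\dots\oplus V_s\oplus F,\]
where $F$ is a summand of $\Ind(U^2)$.
\end{Lemma}
\begin{Proof}
Let $U$ contain each irreducible representation $\lambda\ne1,V$ of the alternating group with multiplicity $2\lfloor\dim\lambda/2L\rfloor$. This lies between $\dim\lambda/2L$ and $\dim\lambda/L$. Half of $U$ is invariant under the symmetric group, so $U$ is the restriction of a representation of that group and is rational. To decide whether one rational representation is a summand of another, it is enough to compare complex multiplicities.

Let $\rho=\rho_1\boxtimes\dots\boxtimes\rho_s$ be irreducible, and let $\bar\rho$ be its restriction to the diagonal. It occurs $\langle\bar\rho,V\rangle$ times in $\Ind V$ and $\langle\bar\rho,U\rangle$ times in $\Ind U$. Each $V_i$ is a summand of $\Ind V$. If at most one $\rho_i$ is non-trivial, then $\rho$ occurs equally often in $\bigoplus V_i$ and in $\Ind V$. So it suffices to prove
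\begin{equation}\label{estimate}
s\langle\bar\rho,V\rangle\le\langle\bar\rho,U\rangle
\end{equation}
when at least two $\rho_i$ are non-trivial and $\langle\bar\rho,V\rangle>0$. In this case the centre of $Q$ acts trivially on $\bar\rho$.

Write $\bar\rho=\rho_i\otimes\rho'$. Counting copies of the dual of $\rho_i$ in $\rho'$ and in $\rho'\otimes V$ gives
\[\langle\bar\rho,1\rangle\le\frac{\dim\bar\rho}{(\dim\rho_i)^2},\qquad\langle\bar\rho,V\rangle\le\frac{k\dim\bar\rho}{(\dim\rho_i)^2}.\]
So $\langle\bar\rho,1\rangle\le\dim\bar\rho/k^2$. If some $\rho_i\ne1,V$, then $\langle\bar\rho,V\rangle\le25\dim\bar\rho/k^3$. Otherwise $\bar\rho=V^{\otimes t}$ with $2\le t\le s_0$. Then $\langle\bar\rho,V\rangle$ is at most the number of orbits on $(t+1)$-tuples of letters, which is bounded independently of $k$. In both cases $\langle\bar\rho,V\rangle=O(\dim\bar\rho/k^2)$. Hence, for large $k$, constituents other than $1$ and $V$ make up at least half of $\dim\bar\rho$. So $\langle\bar\rho,U\rangle\ge\dim\bar\rho/4L$, and (\ref{estimate}) follows.
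\end{Proof}

\subsubsection{Lifting the Obstruction}

Take $s_0$ to be a bound for the degrees of $\Gamma$, and $L_0=2+4\hat c$. The ring $R=R_\Gamma$ has $O(k)$ generators and relations. Fix an even $k$ so large that Lemma \ref{reps} applies, and that Lemma \ref{bounded} applies with $b=k/2$. Put
\[H=\St_4(M_{k/2}(R))*\Z,\qquad A=\Q H.\]
Let $\EE$ be any division ring of characteristic zero, and let $\Sc$ be as in Lemma \ref{graphring}. Killing the factor $\Z$ gives maps $H\to\GL_{2k}(R)$ and $A\to M_{2k}(\Sc)$. So each projective $A$-module has a \emph{class} in $\Vc(M_{2k}(\Sc))=\Mc_\Gamma$. The class of $A$ is $2kJ$.

\begin{Proposition}\label{rational}
There are projective $A$-modules $B_j,B'_j,T_j$ for $j\in[r,n]$, independent of $\EE$, and isomorphisms
\[B_j\oplus T_j\oplus B_{j-1}\cong A^{mc_j},\qquad B'_j\oplus T_j\oplus B'_{j-1}\cong A^{mc'_j},\]
where $B_{r-1}=B'_{r-1}=0$, such that:
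\begin{enumerate}
\item Edges of weight zero carry the zero module, and $B'_n=A^{\gamma_n}$.
\item The module on each edge of $\Lc$ has a summand $A$, with a generator which is a standard basis vector at each end of the edge.
\item The class of $B_n$ is $\beta+2kJ$.
\end{enumerate}
\end{Proposition}
\begin{Proof}
The subgroup of $\St_4(M_{k/2}(\Z))$ generated by the $x_{12}(a)$ and $x_{21}(a)$ is a central extension of $\mathrm{SL}_k(\Z)$, by \ref{Steinberg}. So the integral representation $V$ lifts to a homomorphism $\lambda$ from $Q$ to this subgroup.

For an idempotent $\e\in R$, the rule $x_{ij}(a)\mapsto x_{ij}(\e a)$ defines a homomorphism $\St_4(M_{k/2}(\Z))\to H$. Let $\lambda_\e$ be its composite with $\lambda$. If $\e$ and $\e'$ are orthogonal, the two homomorphisms have commuting images. For opposite indices this follows from $x_{ji}(\e'b)=[x_{jl}(\e'b),x_{li}(\e')]$. Thus $\lambda_{\e+\e'}=\lambda_\e\lambda_{\e'}$. Let $\lambda'$ be $\lambda_1$ with the indices $1,2$ replaced by $3,4$. Its image commutes with that of every $\lambda_\e$.

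We use the second fact of \ref{Steinberg} twice. A lift of the block matrix $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ interchanges $\lambda_1$ and $\lambda'$. For a unit $t\in R$, a lift of $\mathrm{diag}(t,t,t^{-1},t^{-1})$ conjugates $\lambda_\e$ to $\lambda_{t\e t^{-1}}$ and fixes $\lambda'$.

Let $\mathbf J$ and $\mathbf U$ be the $A$-modules obtained from $V\boxtimes1$ and $U\boxtimes1$ by extending scalars along $\lambda_1\times\lambda'$. The module $1\boxtimes V$ also extends to $\mathbf J$. Decomposing the regular representation of $Q\times Q$ gives
\begin{equation}\label{regular}
A\cong(\mathbf J\oplus\mathbf U)^{2k}\oplus W,
\end{equation}
where $W$ has $\mathbf U^{4k\hat c}$ as a summand. In $M_{2k}(\Sc)$ the group $Q\times Q$ acts by $(V\boxtimes1)\oplus(1\boxtimes V)$. Hence $\mathbf J$ has class $J$, while $\mathbf U$ and $W$ have class zero.

For $e\in\Gamma(u)$, put $\e=\e_{u,e}$, and let $P_e$ be obtained from $V\boxtimes1\boxtimes1$ by extending scalars along $\lambda_\e\times\lambda_{1-\e}\times\lambda'$. Its class is $[e]$. Because of the unit $t_e$, it does not depend, up to isomorphism, on the end $u$ of $e$. Now extend Lemma \ref{reps}, with a trivial last factor, along $\prod_e\lambda_{\e_{u,e}}\times\lambda'\colon Q^{\Gamma(u)}\times Q\to H$. We get
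\[\mathbf J\oplus\mathbf U\cong\bigoplus_{e\in\Gamma(u)}P_e\oplus F_u,\qquad\text{with $F_u$ a summand of $\mathbf U^2$}.\]
Let $P_\xi$ be the sum of the $P_e$ of type $\xi$, and let $F_v$ be the sum of the $F_u$ of type $v$. Summing over the vertices of type $v$ and using (\ref{regular}),
\begin{equation}\label{witherror}
A^{\hat c_v}\cong\bigoplus_{\xi\ni v}P_\xi\oplus F_v\oplus W^{\hat c_v}.
\end{equation}
Moreover $W\cong W'\oplus\bigoplus_vF_v$ for some $W'$, since $\Gamma$ has $2k\hat c$ vertices.

It remains to distribute the last two terms of (\ref{witherror}) among the edges. For each $v$, choose a simple path in $\Lc$ which starts at $v$ and ends with $\mathsf B_n$. Add $+1,-1,+1,\dots$ to $\mu$ along it. This gives weights $\mu^v\ge0$ whose sum is $\hat c_v+1$ at $v$, and $\hat c_{v'}$ at every other vertex $v'$. Put
\[\widetilde P_\xi=P_\xi\oplus(W')^{\mu(\xi)}\oplus\bigoplus_vF_v^{\mu^v(\xi)}.\]
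By (\ref{witherror}), $\bigoplus_{\xi\ni v}\widetilde P_\xi\cong A^{\hat c_v}$. Also $\widetilde P_\xi$ has the same class as $P_\xi$. Place $\widetilde P_\xi\oplus A$ on each edge $\xi$ of $\Lc$, place $A^{\gamma_n}$ on $\mathsf B'_n$, and place zero on the other edges.
\end{Proof}

\subsection{Passing to an Integral Group Ring}

Put $c_{n+1}=c_n+1$ and $h_{n+1}=c_{n+1}-\delta_n>0$.

\begin{Definition}
A system over a ring consists of:
\begin{enumerate}
\item Based free complexes $C$, in degrees $[r,n+1]$, and $C'$, in degrees $[r,n]$, and a chain map $g\colon C'\to C$.
\item Maps $\sigma$ of degree one on the cone of $g$, defined in degrees $\le n$, with $\d\sigma+\sigma\d=1$ in those degrees.
\item Maps $\varphi_j\colon C_{j+1}\to C_j$ and $\psi_j\colon C_j\to C_j$, for $j\in[r,n]$, with $\d_{j+1}=\psi_j\varphi_j$, and $\varphi_{j-1}\psi_j=0$ for $j>r$.
\end{enumerate}
\end{Definition}
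The maps in 3 will serve to realise $C$ by a CW-complex.

The \emph{standard system} over $\Z$, with ranks $c_j$ and $c'_j$, is the following. Let $C^0$ have ranks $h_j$ and zero differential. Let $\DD^\pm$ be the sum, over $j\in[r,n]$, of $\delta_j^\pm$ copies of $\Z\xrightarrow{1}\Z$ in degrees $j+1,j$. Put $C=C^0\oplus\DD^+$ and $C'=C^0_{\le n}\oplus\DD^-$. Let $g$ be the identity on $C^0$ and zero on $\DD^-$. Let $\sigma$ be the obvious contraction, and note that it remains a contraction if $C^0$ is given any differential. Finally, let $\varphi_j=\d_{j+1}$, and let $\psi_j$ be the coordinate projection $\pi_j^\st$ onto the boundaries.

Proposition \ref{rational} gives \emph{split data} $\mathbf x$ over $A$, with ranks $mc_j$ and $mc'_j$. Put $B_{n+1}=0$ and $T_{n+1}=T_n\oplus B_{n-1}\oplus A^m$, and let
\[C_j=B_j\oplus T_j\oplus B_{j-1},\qquad C'_j=B'_j\oplus T_j\oplus B'_{j-1}.\]
These are based by the isomorphisms of that proposition, with $C_{n+1}=C_n\oplus A^m$. The differentials identify the two copies of each $B_j$ or $B'_j$. The map $g$ is the identity on the $T_j$ and zero on the other summands. Its cone is split exact in degrees $\le n$, so we can choose $\sigma$. In place of $\varphi_j,\psi_j$ we record the projection $\pi_j$ of $C_j$ onto $B_j$. It satisfies
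\begin{equation}\label{proj}
\pi_j\d_{j+1}=\d_{j+1},\qquad\d_j\pi_j=0.
\end{equation}

\subsubsection{Large Multiples of the Split Data}

Let $\mathbf x^d$ be the sum of $d$ copies of $\mathbf x$. We use the notation $C^0$, $\DD^\pm$, $\pi_j^\st$ also for multiples of the standard system.

\begin{Lemma}\label{model}
There are an integer $d$, a differential $\d^0$ on $C^0$ and endomorphisms $\pi_j^0$ of $C_j^0$, defined over $A$, with the following property. For every integer $\tau\ne0$, elementary changes of basis carry $\mathbf x^d$ to data in which
\[C=(C^0,\tau^2\d^0)\oplus\DD^+,\quad C'=(C^0,\tau^2\d^0)_{\le n}\oplus\DD^-,\quad\pi_j=\pi_j^0\oplus\pi_j^\st,\]
and $g$ is homotopic to the standard map.
\end{Lemma}
\begin{Proof}
For $j\in[r,n]$, let $B_j^0$ be $B'_j$ if $\delta_j\ge0$, and $B_j$ otherwise. Let $B^0_{r-1}=B^0_{n+1}=0$. By induction, $[B_j]-[B'_j]=m\delta_j[A]$ in $K_0(A)$. So each of the pairs
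\[(B_j,\,B_j^0\oplus A^{m\delta_j^+}),\quad(B'_j,\,B_j^0\oplus A^{m\delta_j^-}),\quad(B_j^0\oplus T_j\oplus B_{j-1}^0,\,A^{mh_j})\]
consists of modules which are equal in $K_0(A)$. By the choice of weights, either both are zero or both have a summand $A$. By Lemma \ref{multiples}, they become isomorphic after taking $d_1$ copies, for a common $d_1$.

These isomorphisms identify $\mathbf x^{d_1}$ with data of the required form for $\tau=1$. Indeed, $g$ becomes the projection of $C^0$ onto its summands $T_j^{d_1}$, and this is homotopic to the identity. Scaling $C_j^0$ by $\tau^{-2j}$, in both complexes, gives the form for general $\tau$. Let $\alpha_v$ be the resulting change of basis at the vertex $v$. The sizes of these matrices are bounded by some $b$ independent of $\tau$.

We must make the $\alpha_v$ elementary. Take $d_2>b$ copies of everything, and put $d=d_1d_2$. At each vertex the change of basis is now block diagonal, so it lies in the group of Lemma \ref{short}. Enlarge $\Lc$ by a vertex $n+1$ at the free end of $\mathsf B_n$, with a half-edge carrying $T_{n+1}$. Choose a spanning tree rooted at this half-edge. Each of its edges carries a free summand of rank $d>b$, spanned by basis vectors at each end.

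Work from the leaves to the root. At a vertex, Lemma \ref{short} writes the change of basis as $\alpha'\alpha''$, with $\alpha'$ a product of elementary matrices and $\alpha''$ supported on $b$ basis vectors of the edge leading to the root. Precompose with the inverse of $\alpha''$ at both ends of that edge. An automorphism of an edge module commutes with the differentials, with $g$ and with the $\pi_j$, so the resulting data are unchanged. The matrix at this vertex is now $\alpha'$, and the matrix at the next vertex stays in the group of Lemma \ref{short}.
\end{Proof}

\subsubsection{Removing the Denominators}

Choose distinct odd primes $\ell_1,\ell_2,\ell_3\equiv1$ mod $d$. Let $\nu$ be their product and $\zeta$ a primitive $\nu$-th root of unity. Let $\Z^3$ act on $\Z/\nu$ through a surjection onto $(\Z/\nu)^\times$. The skew group ring $E=\Q(\zeta)\rtimes\Z^3$ is a direct factor of $\Q[\Z/\nu\rtimes\Z^3]$. It is an iterated skew Laurent polynomial ring over a field, so it has a division ring of fractions. From now on $\EE$ is this division ring.

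\begin{Lemma}\label{local}
For every prime $\ell$ there is a unital embedding $M_d(\Q)\to E\otimes\Q_\ell$.
\end{Lemma}
\begin{Proof}
The decomposition group of $\ell$ in $(\Z/\nu)^\times$ is generated by a cyclic inertia group and a Frobenius element. Since $(\Z/\nu)^\times$ maps onto $(\Z/d)^3$, its index is divisible by $d$. This index is the number of primitive idempotents of $\Q(\zeta)\otimes\Q_\ell$. They are all conjugate in $E\otimes\Q_\ell$, so they extend to a system of matrix units.
\end{Proof}

Let $\mathrm{Aff}$ be the affine group of the field with $m+1$ elements. Its rational group algebra has $M_m(\Q)$ as a direct factor. Put
\[G=\mathrm{Aff}\times(\Z/\nu\rtimes\Z^3)\times H,\qquad\Sigma=\mathrm{Aff}\times\Z/\nu,\qquad\Ec=E\otimes A.\]
Then $\Q G=M_m(\Ec)\times\Ec'$ for some ring $\Ec'$. By Lemma \ref{bounded}, $G$ has a presentation with at most $K$ generators and $K$ relators, for an absolute constant $K$.

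\begin{Proposition}\label{integral}
There is a system over $\Z G$, with ranks $c_j$ and $c'_j$, which is standard over $\Ec'$. Over $M_m(\Ec)$, viewed as a system of $\Ec$-modules, its complexes are isomorphic to those of $\mathbf x\otimes_A\Ec$, by isomorphisms under which the maps $g$ are homotopic.
\end{Proposition}
\begin{Proof}
Let $\Oc\subset\Ec$ be the image of $\Z[(\Z/\nu\rtimes\Z^3)\times H]$. It is a free abelian group spanning $\Ec$. There is an integer $z\ge1$ with $zM_m(\Oc)\subset\Z G$, since the denominators involved come from the finite group $\Sigma$. It suffices to find a suitable system over $\Oc$, with ranks $mc_j$ and $mc'_j$, which is congruent mod $z$ to the $m$-fold standard system. Combined with the standard system over $\Ec'$, it gives matrices over $\Z G$, and these satisfy the equations of a system because they do so in both factors.

Consider the following operations on the data $(C,C',g,\sigma,\pi_j)$.
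\begin{enumerate}
\item An elementary change of basis in one $C_j$ or $C'_j$.
\item Replacing $g$ by $g+\d y+y\d$, and transporting $\sigma$ along the induced isomorphism of cones.
\item Replacing $\sigma$ by $\sigma'+\sigma(1-\d\sigma'-\sigma'\d)$, where $\sigma'=\sigma+y$ and $y$ is arbitrary.
\end{enumerate}
They preserve all the equations, including (\ref{proj}). Each is given by polynomials with integer coefficients in the old data and some free parameters, and is the identity when the parameters vanish. The third can turn $\sigma$ into any other contraction $\sigma'$.

Let $S$ be a finite set of primes containing the divisors of $z$, such that $\mathbf x$ is defined over $\Oc[1/S]$. For $\ell\in S$, Lemma \ref{local} gives a map $M_d(A)\to\Ec\otimes\Q_\ell$. Regarding $\mathbf x^d$ as data over $M_d(A)$, this map carries $\mathbf x^d$ to $\mathbf x$. Let $\tau$ be a power of the product of the primes in $S$, so high that the images of $\tau\d^0$ and $\tau\pi_j^0$ have entries in $z\Oc\otimes\Z_\ell$ for all $\ell\in S$.

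We have $\EL_{dc}(A)\subset\EL_c(M_d(A))$ for $c\ge2$. So by Lemma \ref{model}, for each $\ell\in S$, a finite sequence of operations over $\Ec\otimes\Q_\ell$ carries $\mathbf x$ to data $\mathbf x_\ell$ of the form given in that lemma, with $g$ and $\sigma$ standard. Concatenate these sequences. For each $\ell$, give the value zero to the parameters coming from the other primes.

All the parameters involve only finitely many basis elements of $\Oc$, and $\Z[1/S]$ is dense in $\prod_{\ell\in S}\Q_\ell$. We may therefore choose parameters in $\Oc[1/S]$ which approximate the local ones for all $\ell\in S$ at once. The resulting data are defined over $\Oc[1/S]$, and are as close to each $\mathbf x_\ell$ as we wish. For these data put
\[\Phi_j=\pi_j^\st+\tau(1-\pi_j^\st),\qquad\varphi_j=\Phi_j^{-1}\d_{j+1},\qquad\psi_j=\pi_j\Phi_j.\]
By (\ref{proj}) we obtain a system over $\Oc[1/S]$. For $\mathbf x_\ell$, the same formulas give maps which are standard on $\DD^+$ and equal to $\tau\d^0$ and $\tau\pi^0_j$ on $C^0$. So the system attached to $\mathbf x_\ell$ is congruent to the standard one mod $z\Oc\otimes\Z_\ell$. For close enough approximations, our system is therefore defined over $\Oc$ and is congruent to the standard one mod $z$.
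\end{Proof}

\subsection{The CW-Complexes}

\begin{Proof}{\bf (Theorem \ref{Sharp})}
Take the system of Proposition \ref{integral}, and let $X$ be a presentation complex of $G$ with at most $K$ cells in each positive dimension.

We first build $M\supset X$ with $C(M)=C(X)\oplus C$. Along the way we construct lifts $\tilde\psi_j\colon C_j\to\pi_j(M^j)$ of $\psi_j$ through the Hurewicz map. Attach the $r$-cells trivially, so that $\tilde\psi_r$ exists. Given $\tilde\psi_j$, attach the $(j+1)$-cells along $\tilde\psi_j\varphi_j$. Their cellular boundary is $\psi_j\varphi_j=\d_{j+1}$. If $j<n$, then $\varphi_j\psi_{j+1}=0$, so $\psi_{j+1}$ lands in the kernel of $\pi_{j+1}(M^{j+1},M^j)\to\pi_j(M^j)$. It therefore lifts to $\pi_{j+1}(M^{j+1})$.

Next we build $N^n\supset X$, and a map $N^n\to M$ inducing $1\oplus g$, by the method of \cite{Wal}. Attach the $r$-cells trivially, and map them by $g$. Suppose that $N^{j-1}\to M$ has been built, where $r<j\le n$. It is $(j-1)$-connected, because the cone of $g$ is exact in degrees $\le n$. By the relative Hurewicz theorem, its $j$-th homotopy group is the $j$-th homology of its cone. Each basis element $e$ of $C'_j$ gives a cycle $(ge,-\d e)$ of this cone, along which we attach and map a $j$-cell. With the appropriate orientation, the cell has boundary $\d e$, and it maps to $ge$ up to a boundary. Remark \ref{modify} removes this discrepancy.

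The cone of $N^n\to M$ is a finite free complex, which up to homotopy lies in degrees $\le n+1$ and is exact below $n+1$. So its only homology module is stably free. Attaching finitely many cells of dimensions $n+1$ and $n+2$, along a free resolution of this module, gives a homotopy equivalence $N\to M$ which is the identity on $X$.

We have $\Bc_n(M)=\d C_{n+1}$ and $\Bc_n(N)=\ker(H_n(C')\to H_n(C))$. After tensoring with $\Q$, these can be computed on the two factors of $\Q G$. On $M_m(\Ec)$ they correspond to the $\Ec$-modules $B_n\otimes_A\Ec$ and $\Ec^{\gamma_n}$. On $\Ec'$ the first is free and the second is zero. In particular, $\Bc_n(N)\otimes\Q$ is induced from a $\Q\Sigma$-module, namely from $\gamma_n$ copies of the simple module of the factor $M_m(\Q(\zeta))$.

Now wedge circles and 2-spheres to $X$, $M$ and $N$, to reach the numbers $k_1$ and $k_2$. The fundamental group becomes $\pi=G*F$ with $F$ free, and the modules $\Bc_n$ are induced up to $\pi$. Statements 1 and 2 hold.

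The group $\Sigma$ is the largest finite normal subgroup of $G$, because neither $\Z^3$ nor the free product $H$ has a non-trivial one. In particular $G$ is freely indecomposable and not cyclic. By Kurosh's theorem, every automorphism of $\pi$ carries $G$ to a conjugate of $G$, and hence $\Sigma$ to a conjugate of $\Sigma$. So every twist of $\Bc_n(N)\otimes\Q$ is again induced from $\Sigma$.

Finally, extend scalars along
\[\Z\pi\to\Q G\to M_m(E\otimes A)\to M_{2km}(\Sc).\]
The last map exists because the image of $R$ in $\Sc$ commutes with $\EE$. In $\Mc_\Gamma$, the module $\Lambda=\Z\pi$ has class $2kmJ$, and $\Bc_n(M)$ has class $\beta+2kJ$. A module induced from $\Q\Sigma$ has as class a multiple of $J$, since $\Q\Sigma$ maps into $M_{2km}(\EE)$. An isomorphism as in statement 3 therefore makes $\beta+2k(ma+1)J$ a multiple of $J$. Proposition \ref{monoid} gives $a\ge w$.

A filtered homotopy equivalence $M[a]\to N[b]$ has $b_n=a_n+\delta_n$. It induces an isomorphism of cellular chain complexes, twisted by an automorphism of $\pi$. This gives the last assertion.
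\end{Proof}

\section{Applications}

\subsection{The Fundamental Crossed Complex}

Let $\Pi(M)$ be the fundamental crossed complex of the skeletal filtration of $M$, and put $\mathcal D^n=\Pi(D^n)$. The following sharpens \cite[Theorem 3.1]{FM}.

\begin{Theorem}
If $M$ and $N$ are homotopy equivalent, then
\[\Pi(M)\vee\bigvee_{n\ge1}(\mathcal D^{n+1})^{\vee w_{1,n}}\cong\Pi(N)\vee\bigvee_{n\ge1}(\mathcal D^{n+1})^{\vee(w_{1,n}+\delta_n)}.\]
For $n\ge3$, the lower bounds of Theorem \ref{Sharp} and Corollary \ref{absolute} also hold for the number of factors $\mathcal D^{n+1}$ in any such isomorphism.
\end{Theorem}
\begin{Proof}
The functor $\Pi$ takes wedges to free products \cite{BH}, and filtered homotopy equivalences to isomorphisms. So the first statement follows from Theorem \ref{Main}. For $n\ge3$ the module $\Bc_n(M)$ is the image of a boundary map of $\Pi(M)$, so the second follows from statement 3 of Theorem \ref{Sharp}.
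\end{Proof}

\subsection{Stably Free Modules and Wedges with Spheres}

\begin{Theorem}\label{stablyfree}
For all $s,c\ge1$ there are a group $\pi$, with $K$ generators and $K$ relators, and a $\Z\pi$-module $P$, such that $P\oplus(\Z\pi)^s\cong(\Z\pi)^{s+c}$ but $P\oplus(\Z\pi)^{s-1}$ is not free.
\end{Theorem}
\begin{Proof}
The list $(s,0),(s+c,0)$, with $r=3$ and $n=4$, is irreducible and has $w=s$. In the corresponding example, $N^4=X$, so $\Bc_4(N)=0$ and the pair $(M,X)$ is 4-connected. Hence $P=\Bc_4(M)$ is the kernel of a surjection $\Lambda^{s+c}\to\Lambda^s$. Apply statement 3 of Theorem \ref{Sharp}.
\end{Proof}

The next corollary should be compared with \cite{HN}, where at least two spheres are shown to be necessary for $n\equiv3$ mod 4.

\begin{Corollary}
For all $n\ge3$ and $s\ge1$ there are finite $n$-complexes which become homotopy equivalent after wedging each with $s$ spheres $S^n$, but not with $s-1$.
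\end{Corollary}
\begin{Proof}
Take $\pi$ and $P$ as above with $c=1$, and a finite presentation complex $X$ of $\pi$. Form $X_1$ by attaching $s+1$ cells of dimension $n$ to $X\vee(S^{n-1})^{\vee s}$, along a surjection $\Lambda^{s+1}\to\Lambda^s$ with kernel $P$. Let $X_2=X\vee S^n$. The $n$-th homology modules of their universal covers are $P$ and $\Lambda$, so $s-1$ spheres are not enough. The classes in $P$ are spherical. A basis of $P\oplus\Lambda^s$ thus defines a map $X\vee(S^n)^{\vee(s+1)}\to X_1\vee(S^n)^{\vee s}$, which is an isomorphism on $\pi_1$ and on the homology of the universal covers.
\end{Proof}

\subsection{The Lowest Dimensions}

Some hypothesis on the low-dimensional cells is needed in Corollary \ref{absolute}. For instance, if there are no 1-cells then $\Lambda=\Z$ and projective modules are free. Part 2 of Lemma \ref{exchange} then gives $s_n(f)\le c_n$ when the cell numbers of $M$ and $N$ agree.

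For large and equal cell numbers, two terms of (\ref{new}) remain undecided. If $n\ge3$ and $c_2>K$, Theorem \ref{Sharp} with $r=2$ and $k_2=K$ gives examples which need at least $c_2+c_3-K$ disks $D^{n+1}$. We do not know whether the constant can be removed. Nor do we know whether the term $c_1+c_2$ is necessary for $n\ge2$. A related question, which our methods do not settle, asks for homotopy equivalences of 2-complexes that require many 2-spheres \cite[Problem 2]{Ni}.

\end{document}
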